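\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uncertainty principles in magnetic fields]{The uncertainty principles of
Ingham--Levinson and Nazarov for covariant Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35B60, 42A38, 93B07}
\keywords{Schr\"odinger equation, electromagnetic potentials, Carleman
estimates, uncertainty principle, observability}

\begin{abstract}
We show that the spatial tails, at two times, of a solution to an
electromagnetic Schr\"odinger equation control the tail of its energy
distribution. The potentials are real and independent of time, and neither the
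electric potential nor the magnetic field has to decay. Two sharp uncertainty
principles follow. First, decay like $e^{-\omega(|x|)}$ at two times prevents a
non-trivial solution from vanishing on any ball at any time, if and only if
$\int^\infty\omega(r)r^{-2}dr=\infty$. Second, a solution is controlled by its
values outside two balls of radii $R_0,R_1$ at times $0,T$, with a cost of the
optimal order $e^{CR_0R_1/T}$. For fields vanishing at infinity and
$R_1/R_0\to\infty$, the exponent is asymptotic to the free value $R_0R_1/2T$.
\end{abstract}
\maketitle

\section{Introduction}

We study how well a solution to the electromagnetic Schr\"odinger equation
\begin{equation}\label{eq:main}
\partial_tu=i(\Delta_A+V)u
\end{equation}
can be localized at two times $0$ and $T>0$. Here $u\in\mathcal C(\R;L^2(\R^n))$,
$n\geq1$, the potentials $A=A(x):\R^n\to\R^n$ and $V=V(x):\R^n\to\R$ do not
depend on time, and
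\[
\nabla_A:=\nabla-iA,\qquad \Delta_A:=\nabla_A^2,\qquad
\|f\|:=\|f\|_{L^2(\R^n)},\qquad \|f\|_{>R}:=\|f\|_{L^2(|x|>R)}.
\]
When $A=0$ and $V=0$, the function $u(T)$ is the Fourier transform of $u(0)$,
up to a dilation by $2T$ and two quadratic phases. Every uncertainty principle
is thus a unique continuation property of the free flow. The program of
Escauriaza, Kenig, Ponce and Vega, surveyed in \cite{EKPV4}, asks which of
these properties survive lower order terms.

For the principle of Hardy, they proved in \cite{EKPV1,EKPV2} that
$e^{|x|^2/\beta^2}u(0)\in L^2$ and $e^{|x|^2/\alpha^2}u(T)\in L^2$ force
$u\equiv0$ if $\alpha\beta<4T$, for large classes of bounded potentials. They
treated the principle of Morgan in \cite{EKPV3}. Magnetic potentials were
introduced in the problem by Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela
\cite{BFGRV}, whose paper is our starting point. They covered
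$\alpha\beta<2T$, and Cassano and Fanelli \cite{CF} reached $\alpha\beta<4T$.
In these theorems the decay is faster than exponential and the conclusion is
qualitative. We are interested in two other classical principles. The first,
due to Ingham and Levinson \cite{In,Le}, finds the weakest decay which gives
rigidity. For non-decreasing $\omega\geq0$ it reads:

\smallskip
{\it No $f\not\equiv0$ with $e^{\omega(|\xi|)}\hat f\in L^2$ vanishes on an open
set, if and only if}
\begin{equation}\label{eq:div}
\int_1^\infty\frac{\omega(r)}{r^2}\,dr=\infty.
\end{equation}
The second is quantitative. It is the case of balls in Nazarov's inequality
\cite{Na,Ja}:
\[
\|f\|\leq Ce^{Cr_0r_1}\bigl(\|f\|_{>r_0}+\|\hat f\|_{>r_1}\bigr).
\]
By a theorem of Fuchs \cite{Fu}, the best constant in dimension one is
$e^{(1+o(1))r_0r_1}$ as $r_0r_1\to\infty$.

In the direction of the first principle, Kenig, Ponce and Vega \cite{KPV}
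proved that a solution which decays exponentially at one time and vanishes on
a half-space at another is zero, for potentials which are small at infinity.
An electromagnetic version is in \cite{SWZZ}. The second principle was turned
into a two-time observability inequality for the free equation by Wang, Wang
and Zhang \cite{WWZ}. Two-time inequalities with potentials, under additional
assumptions, appear in \cite{HS,WLH}, and in the recent work of D'Ancona,
Fiorletta and Nicola on the Amrein--Berthier principle for magnetic flows (see
the account in \cite{CGM}). To our knowledge, the threshold \eqref{eq:div},
vanishing sets as small as a ball, and the optimal dependence on the radii
have not been obtained for general bounded potentials, even when $A=0$.

We now fix our assumptions. Let $B=DA-DA^t$ be the magnetic field. As in
\cite{BFGRV}, the relevant part of $B$ is the vector field $x^tB$, which is
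orthogonal to $x$. We assume throughout that $A$ is locally Lipschitz, that
$V\in L^\infty$, and that
\begin{equation}\label{eq:B}
|x^tB(x)|\leq b|x|+K\quad\text{a.e.},\qquad bT<\pi,
\end{equation}
for some $b,K\geq0$. Adding a constant to $V$ only multiplies $u$ by a phase.
Hence we also assume $-M\leq V\leq0$, so that $H:=-\Delta_A-V\geq0$ and
$u(t)=e^{-itH}u(0)$. Our two main results are the following.

\begin{theorem}\label{thm:ingham}
Assume \eqref{eq:B}, and let $\omega:[0,\infty)\to[0,\infty)$ be
non-decreasing. Consider the solutions to \eqref{eq:main} such that
\begin{equation}\label{eq:decay}
\bigl\|e^{\omega(|x|)}u(0)\bigr\|+\bigl\|e^{\omega(|x|)}u(T)\bigr\|<\infty.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:div} holds and $u(t_0)$ vanishes on a non-empty open
set for some $t_0\in\R$, then $u\equiv0$.
\item[(ii)] If, in addition, $\omega(e^s)$ is convex for large $s$, it is
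enough that $u(t_0)$ vanish on a set of positive measure.
\item[(iii)] If \eqref{eq:div} fails, there is such a solution $u\not\equiv0$
with $u(0)$ compactly supported.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:nazarov}
Assume \eqref{eq:B} and $B\in L^\infty$. Let $\mathcal N(R_0,R_1)$ be the best
constant such that all solutions to \eqref{eq:main} satisfy
\begin{equation}\label{eq:obs}
\|u(0)\|\leq\mathcal N(R_0,R_1)\bigl(\|u(0)\|_{>R_0}+\|u(T)\|_{>R_1}\bigr).
\end{equation}
\begin{itemize}
\item[(i)] For all $R_0,R_1>0$ we have
$\mathcal N(R_0,R_1)\leq Ce^{CR_0R_1/T}$. The constant depends only on $n$ and
on upper bounds for $bT<\pi$, $K\sqrt T$, $T\|B\|_{L^\infty}$ and $TM$.
\item[(ii)] There is $c=c(H,T)>0$ such that
$\mathcal N(R_0,R_1)\geq ce^{cR_0R_1}$ for $R_0,R_1\geq1$.
\item[(iii)] If $x^tB(x)=o(|x|)$ as $|x|\to\infty$, then
\[
\log\mathcal N(R_0,R_1)=(1+o(1))\frac{R_0R_1}{2T}
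\qquad\text{as }\frac{R_1}{R_0}\to\infty,\quad R_0\geq1.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{eq:B} holds for every $T$ if $x^tB=o(|x|)$, and in particular
if $x^tB\in L^\infty$ as in \cite{BFGRV,CF}. The further assumption of those
papers, that $v^tB\equiv0$ for a fixed vector $v\neq0$, is not needed, so the
plane is included. The bound $bT<\pi$ cannot be relaxed. Indeed, for the
constant field of strength $b$ in $\R^2$ and $V=0$, the spectrum of $H$ is
$\{b,3b,5b,\dots\}$. Hence $u(\pi/b)=-u(0)$ for every solution, and the
uniqueness statements in both theorems fail at $T=\pi/b$.
\end{remark}

\begin{remark}
Both theorems are sharp for each single Hamiltonian in the class. For
instance, a non-trivial solution which decays like $e^{-|x|/\log|x|}$ at two
times is different from zero almost everywhere, at every time. On the other
hand, decay like $e^{-|x|/\log^2|x|}$ is always compatible with compact support
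at time $0$. By duality, Theorem \ref{thm:nazarov} gives the optimal order of
the cost of driving any state to rest with two impulses, supported outside the
two balls.
\end{remark}

\begin{remark}
We point out what is not proved here. We do not identify the sharp exponent in
\eqref{eq:obs} when $R_0$ and $R_1$ are comparable. Theorem
\ref{thm:nazarov}(i) implies the principles of Hardy and Morgan for
\eqref{eq:main}, but not with their sharp constants. Finally, our method needs
real and static potentials, so it does not contain the results of
\cite{KPV,SWZZ}.
\end{remark}

Both theorems rest on the next one. It says that, as far as tails are
concerned, the solution at a second time can play the role of the Fourier
transform. Write
\[
\Pi_k:=\mathbf 1_{[k,\infty)}(\sqrt H),
\]
and notice that $\|u\|$ and $\|\Pi_ku\|$ do not depend on time. We call a pair
$(\kappa_0,\kappa_1)$ {\it admissible} if there are $\beta>b$ and
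$d_0,d_1\in(0,\pi/2\beta)$ such that
\begin{equation}\label{eq:adm}
d_0+d_1=T,\qquad 0<\kappa_j<2d_j\cos(\beta d_j)\sqrt{1-b/\beta},\quad j=0,1.
\end{equation}
This is an open condition. Since $bT<\pi$, there is always an admissible pair
$(\kappa,\kappa)$. If $x^tB=o(|x|)$, then $b$ can be taken as small as we wish,
and every pair of positive numbers with $\kappa_0+\kappa_1<2T$ is admissible.

\begin{theorem}[spatial tails control energy tails]\label{thm:tail}
Assume \eqref{eq:B} and let $(\kappa_0,\kappa_1)$ be admissible. There are
$C,c>0$, depending only on $n,T,b,K,M,\kappa_0,\kappa_1$, such that
\begin{equation}\label{eq:tail}
\|\Pi_ku\|\leq C\bigl(\|u(0)\|_{>\kappa_0k}+\|u(T)\|_{>\kappa_1k}\bigr)
+Ce^{-ck^2}\|u\|
\end{equation}
for all $k>0$ and all solutions to \eqref{eq:main}.
\end{theorem}

\begin{remark}
The bound $\kappa_0+\kappa_1<2T$ is optimal, since a free wave packet of
frequency $k$ moves at speed $2k$. Theorem \ref{thm:tail} also shows that decay
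at two times propagates to all times, inside and outside $[0,T]$. Suppose that
$\|u(0)\|_{>R}+\|u(T)\|_{>R}=O(e^{-\omega(R)})$, with $\omega(R)=o(R^2)$. Then
\eqref{eq:tail} and Lemma \ref{lem:velocity} below give
$\|u(t)\|_{>\lambda R}=O(e^{-\omega(R)})$ for every $t\in\R$ and every
$\lambda>1+2\operatorname{dist}(t,\{0,T\})/\kappa$.
\end{remark}

Theorem \ref{thm:tail} is proved in three steps:
\begin{itemize}
\item for solutions with $\sqrt H$ close to $k$, we use a Carleman estimate
whose weight is radial, bounded, and varies on the scale $|x|\sim k$;
\item we add up the energy windows, by finite speed of propagation;
\item we remove the low energies with a Gaussian filter.
\end{itemize}
Theorem \ref{thm:ingham} then follows from quasi-analyticity in the spectral
variable. Theorem \ref{thm:nazarov} follows from a spectral inequality with the
sharp exponent (Lemma \ref{lem:spectral}).

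Several tools are borrowed. The commutator method is that of
\cite{EKPV1,EKPV2,BFGRV}, and the factor $\cos\beta t$ in our weight comes from
the lens transformation, used for constant fields in \cite{CF2}. Functional
calculus through the wave group goes back to \cite{CGT}, and localization in
energy is standard in observability (see \cite{BZ}). The extension
$\cosh(y\sqrt H)f$ is taken from \cite{LR,JL}. For analyticity or
quasi-analyticity in the spectral variable as a source of unique continuation,
see \cite{Ma,BPR}.

\section{Preliminaries}

The operator $H$ is defined through its quadratic form. Since $A$ is locally
Lipschitz, $D(H)\subset H^2_{\rm loc}$.

\subsection{Finite speed of propagation}
By the usual energy method, for every $a\in\R$ the wave propagator
$\cos(s\sqrt{H-a})$ enlarges supports by at most $|s|$. Let
$\phi(\lambda)=\int\cos(s\lambda)\,d\mu(s)$, with $\mu$ a finite complex
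measure. Splitting $f$ at $|x|=R$, we get
\begin{equation}\label{eq:fs}
\|\phi(\sqrt H)f\|_{>R+\rho}\leq
\bigl\|\phi(\sqrt H)(\mathbf 1_{|x|>R}f)\bigr\|+|\mu|(\{|s|>\rho\})\,\|f\|.
\end{equation}
We will often use the filter
\begin{equation}\label{eq:filter}
\phi_a(\lambda):=\frac1{\sqrt\pi}\int_{-a}^ae^{-(\lambda-\xi)^2}d\xi
=\int_\R\cos(s\lambda)\,\frac{\sin as}{\pi s}\,e^{-s^2/4}\,ds.
\end{equation}
It satisfies $0\leq\phi_a\leq1$ and, for $d>0$,
\begin{equation}\label{eq:filter2}
1-\phi_a(\lambda)\leq e^{-d^2}\ \text{ if }|\lambda|\leq a-d,\qquad
\phi_a(\lambda)\leq e^{-d^2}\ \text{ if }|\lambda|\geq a+d.
\end{equation}

\subsection{The maximal velocity}
The next lemma is a converse to Theorem \ref{thm:tail}. It does not use
\eqref{eq:B}.

\begin{lemma}\label{lem:velocity}
Given $\epsilon,t_1>0$, there are $C,c>0$, independent of $H$, such that
\[
\|u(t)\|_{>R+(2|t|+\epsilon)k}\leq\|u(0)\|_{>R}+\|\Pi_ku\|+Ce^{-ck^2}\|u\|
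\]
for $|t|\leq t_1$, $R\geq0$, $k\geq1$ and all solutions to \eqref{eq:main}.
\end{lemma}
\begin{proof}
Let $\eta=\epsilon/(2t_1+1)$, $a=(1+\eta)k$ and
$\phi(\lambda)=e^{-it\lambda^2}\phi_a(\lambda)$. By \eqref{eq:filter2},
\[
\|u(t)-\phi(\sqrt H)u(0)\|\leq\|\Pi_ku\|+e^{-\eta^2k^2}\|u\|.
\]
The function $\phi$ is even and $|\phi|\leq1$. It is a superposition, over
$|\xi|\leq a$, of the Gaussians $e^{-it\lambda^2-(\lambda-\xi)^2}$, whose
Fourier transforms are bounded by $C\exp(-(s+2t\xi)^2/4(1+t^2))$. Hence the
measure associated with $\phi$ has mass at most $Ce^{-ck^2}$ in
$\{|s|>2|t|a+\eta k\}$. Since $2|t|a+\eta k\leq(2|t|+\epsilon)k$, the lemma
follows from \eqref{eq:fs}.
\end{proof}

\subsection{The magnetic virial identity}
For a smooth real function $\varphi$ we have
\[
e^{\varphi}\Delta_Ae^{-\varphi}=P-Q,\qquad
P:=\Delta_A+|\nabla\varphi|^2,\qquad Q:=2\nabla\varphi\cdot\nabla_A+\Delta\varphi,
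\]
where $P$ is symmetric and $Q$ is skew-symmetric. We quote the following
formula, valid in any dimension, from \cite{FV} and \cite[Lemma 2.9]{BFGRV}:
\begin{align}\label{eq:virial}
-2\Re\langle Pg,Qg\rangle
&=4\int D^2\varphi(\nabla_Ag,\overline{\nabla_Ag})
+\int\bigl(4D^2\varphi(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\bigr)|g|^2\\
\nonumber&\quad-4\Im\int g\,(\nabla\varphi)^tB\cdot\overline{\nabla_Ag}.
\end{align}
By mollification, it holds for locally Lipschitz $A$ and $g\in H^2_{\rm loc}$,
whenever $g$ or $\nabla\varphi$ has compact support.

\section{Proof of Theorem \ref{thm:tail}}

In this section, constants depend only on the quantities listed in the theorem.

\subsection{Step I: a narrow energy window}

\begin{lemma}\label{lem:window}
Let $(\kappa_0,\kappa_1)$ be admissible. There are $\delta,k_0,C>0$ such that
\[
\|w\|\leq C\bigl(\|w(0)\|_{>\kappa_0k}+\|w(T)\|_{>\kappa_1k}\bigr)
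\]
for all $k\geq k_0$ and all solutions $w$ with
$w=\mathbf 1_{[k,(1+\delta)k]}(\sqrt H)w$.
\end{lemma}
\begin{proof}
Take $\beta,d_0,d_1$ as in \eqref{eq:adm}, and translate time so that $[0,T]$
becomes $J=[-d_0,d_1]$. Assume $\|w\|=1$ and $\delta<1/2$. We have to bound
from below
\[
\tau:=\|w(-d_0)\|_{>\kappa_0k}+\|w(d_1)\|_{>\kappa_1k}.
\]
Put $s(t)=\cos\beta t$ and $\vartheta=1-b/\beta$. By \eqref{eq:adm} we can
choose $0<\nu<\vartheta$ and $0<\eta<\frac12\min(d_0,d_1)$ such that, with
$J_0=[-d_0,-d_0+\eta]$ and $J_1=[d_1-\eta,d_1]$,
\begin{equation}\label{eq:ends}
\kappa_j+4\eta\leq2\sqrt\nu\,|t|\,s(t)\qquad\text{for }t\in J_j.
\end{equation}
Let $Y=\kappa_0+4T$. Since $\Pi_{3k/2}w=0$, Lemma \ref{lem:velocity} gives
\begin{equation}\label{eq:loc}
\|w(t)\|_{>(\kappa_j+4\eta)k}\leq\tau+\frac Ck\quad(t\in J_j),\qquad
\|w(t)\|_{>Yk}\leq\tau+\frac Ck\quad(t\in J).
\end{equation}

Write $y=x/k$. Fix a radial $\psi\in\mathcal C_0^\infty(\R^n)$ with
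$0\leq\psi\leq|y|^2$ and $\psi=|y|^2$ for $|y|\leq Y+1$. Fix also a smooth
$\chi(t)$, compactly supported in the interior of $J$, with $0\leq\chi\leq1$
and $\chi=1$ on $J\setminus(J_0\cup J_1)$. For $\Lambda\geq1$ to be chosen,
define
\[
\varphi(x,t):=\Lambda\Bigl(\frac{\psi(y)}{s(t)^2}-4\nu t^2\Bigr),\qquad
g:=\chi e^\varphi w,\qquad Z:=k^{-1}\nabla_Ag.
\]
The weight is bounded, and $w$ is smooth in time with values in $D(H)$, so the
computations below are justified. We write $C_\Lambda$ for constants which may
depend on $\Lambda$, but not on $k$ or $\delta$. With
$\mathcal S=\varphi_t-iQ$ and $\mathcal A=iP$, we have
\[
(\partial_t-\mathcal S-\mathcal A)g=F:=iVg+\chi'e^\varphi w.
\]
Since $\|F\|^2\geq-2\Re\langle\mathcal Sg,(\partial_t-\mathcal A)g\rangle$, an
integration by parts in time gives
\begin{equation}\label{eq:carl}
\int_Js^2\|F\|^2\,dt\geq\int_J\mathcal I\,dt,\qquad
\mathcal I:=\langle(s^2\mathcal S)_tg,g\rangle
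+2s^2\Re\langle\mathcal Sg,\mathcal Ag\rangle.
\end{equation}
The operator $s^2Q$ does not depend on time. Therefore
\begin{equation}\label{eq:I}
\mathcal I=\int(s^2\varphi_t)_t|g|^2
+2s^2\Im\int\overline g\,\nabla\varphi_t\cdot\nabla_Ag
-2s^2\Re\langle Pg,Qg\rangle,
\end{equation}
and we expand the last term by \eqref{eq:virial}.

Consider first the region $|y|\leq Y+1$. Split $Z=Z_r+Z_\perp$ into its radial
and tangential parts, and put $X=\beta|y||g|$ and $q=|\tan\beta t|$, so that
$s^{-2}=1+q^2$. Since $t\dot s\leq0$, we have
\begin{gather*}
(s^2\varphi_t)_t|g|^2\geq2\Lambda(1+q^2)X^2-8\Lambda\nu s^2|g|^2,\qquad
2s^2|g||\nabla\varphi_t\cdot\nabla_Ag|=8\Lambda qX|Z_r|,\\
4s^2D^2\varphi(\nabla_Ag,\overline{\nabla_Ag})=8\Lambda|Z|^2,\qquad
D^2\varphi(\nabla\varphi,\nabla\varphi)\geq0,\qquad\Delta^2\varphi=0.
\end{gather*}
As $x^tB$ is tangential, \eqref{eq:B} gives
\[
4s^2|g|\,\bigl|(\nabla\varphi)^tB\cdot\overline{\nabla_Ag}\bigr|
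\leq8\Lambda\frac b\beta X|Z_\perp|+\frac{8\Lambda K}k|g||Z|.
\]
Moreover,
\begin{align*}
&(2|Z_r|-qX)^2+X^2+4|Z_\perp|^2-4\frac b\beta X|Z_\perp|\\
&\qquad\geq\vartheta\bigl[(2|Z_r|-qX)^2+X^2+4|Z_\perp|^2\bigr]
\geq4\vartheta s^2|Z|^2,
\end{align*}
where in the last step we minimized in $X$. So in this region the integrand of
\eqref{eq:I} is at least
$8\Lambda s^2(\vartheta|Z|^2-\nu|g|^2)-C_\Lambda k^{-1}|g||Z|$. In the region
$|y|>Y+1$ it is at least $-C_\Lambda(|g|^2+|Z|^2)$, by \eqref{eq:B} and because
$\psi$ is radial with compact support. Thus
\begin{equation}\label{eq:I2}
\mathcal I\geq8\Lambda s^2\bigl(\vartheta\|Z\|^2-\nu\|g\|^2\bigr)
-\frac{C_\Lambda}k\|g\|\|Z\|-C_\Lambda\int_{|y|>Y+1}\bigl(|g|^2+|Z|^2\bigr).
\end{equation}

We now use the localization in energy. For real, bounded and Lipschitz $\zeta$,
\[
\|\nabla_A(\zeta w)\|^2=\Re\langle\zeta^2(H+V)w,w\rangle+\|w\nabla\zeta\|^2.
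\]
Since $\|(H-k^2)w\|\leq3\delta k^2$, it follows that
\[
\bigl|k^{-2}\|\nabla_A(\zeta w)\|^2-\|\zeta w\|^2\bigr|
\leq(3\delta+Mk^{-2})\|\zeta\|_{L^\infty}^2+k^{-2}\|\nabla\zeta\|_{L^\infty}^2.
\]
We apply this with $\zeta=\chi e^\varphi$, and also with
$\zeta=\chi e^\varphi\theta(y)$, where $\theta$ is a cutoff equal to $0$ for
$|y|\leq Y$ and to $1$ for $|y|\geq Y+1$. By \eqref{eq:loc} and \eqref{eq:I2},
\[
\mathcal I\geq8\Lambda(\vartheta-\nu)s^2\|g\|^2-C_\Lambda\mathcal E,\qquad
\mathcal E:=\tau^2+\delta+k^{-1}.
\]
By \eqref{eq:ends}, $\varphi\leq0$ when $t\in J_j$ and
$|y|\leq\kappa_j+4\eta$. Hence \eqref{eq:loc} also gives
\[
\|F\|^2\leq2M^2\|g\|^2+C+C_\Lambda\mathcal E,
\]
with $C$ independent of $\Lambda$. Finally, $\varphi\geq-4\nu\Lambda t^2$
everywhere and $\chi=1$ near $t=0$, so
$\int_Js^2\|g\|^2dt\geq c\Lambda^{-1/2}$. If
$4\Lambda(\vartheta-\nu)\geq2M^2$, then \eqref{eq:carl} yields
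\[
c\Lambda^{1/2}\leq C+C_\Lambda(\tau^2+\delta+k^{-1}).
\]
Fix $\Lambda$ with $c\Lambda^{1/2}\geq C+2$, and then $\delta$ and $k_0$ with
$C_\Lambda(\delta+k_0^{-1})\leq1$. We obtain $C_\Lambda\tau^2\geq1$.
\end{proof}

\subsection{Step II: summation of the windows}

\begin{lemma}\label{lem:high}
Let $(\kappa_0,\kappa_1)$ be admissible. With new constants $k_0$ and $C$, the
inequality of Lemma \ref{lem:window} holds for all $k\geq k_0$ and all
solutions with $w=\Pi_kw$.
\end{lemma}
\begin{proof}
Take an admissible pair with $\kappa_j'>\kappa_j$. Let $\delta$ be given by
Lemma \ref{lem:window} for this pair, and decrease it so that
$\kappa_j'>(1+\delta)\kappa_j$. Put $a_l=(1+\delta)^{l/2}$, $l\in\mathbb Z$.
Choose an even real $\chi\in\mathcal C_0^\infty$, supported in
$1\leq|\lambda|\leq1+\delta$, with $\sum_l\chi(\lambda/a_l)^2=1$ for
$\lambda\neq0$. Let $w_l=\chi(\sqrt H/a_l)w$.

We have $w_l=0$ unless $(1+\delta)a_l\geq k$, and in that case
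$\kappa_j'a_l\geq\kappa_jk+1$ if $k$ is large. The measure associated with
$\chi(\cdot/a_l)$ has mass at most $C/a_l$ in $\{|s|>1\}$. By Lemma
\ref{lem:window} and \eqref{eq:fs}, with $t_0=0$ and $t_1=T$,
\[
\|w_l\|\leq C\sum_{j=0,1}
\bigl\|\chi(\sqrt H/a_l)\bigl(\mathbf 1_{|x|>\kappa_jk}\,w(t_j)\bigr)\bigr\|
+\frac C{a_l}\|w\|.
\]
Squaring and summing over these $l$, we get
\[
\|w\|^2\leq C\bigl(\|w(0)\|^2_{>\kappa_0k}+\|w(T)\|^2_{>\kappa_1k}\bigr)
+Ck^{-2}\|w\|^2.
\]
The last term is absorbed for large $k$.
\end{proof}

\subsection{Step III: conclusion of the proof}
For bounded $k$, inequality \eqref{eq:tail} is trivial, so let $k$ be large.
Fix $\epsilon>0$ so small that the pair
$\kappa_j'=(\kappa_j+\epsilon)/(1-2\epsilon)$ is admissible. Consider the
solutions
\[
v:=u-\phi_{(1-\epsilon)k}(\sqrt H)u,\qquad w:=\Pi_{(1-2\epsilon)k}v.
\]
By \eqref{eq:filter2},
\[
\|v-w\|\leq e^{-\epsilon^2k^2}\|u\|,\qquad
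\|\Pi_ku\|\leq\|w\|+e^{-\epsilon^2k^2}\|u\|.
\]
By \eqref{eq:fs} and \eqref{eq:filter}, for $t=0$ and $t=T$,
\[
\|v(t)\|_{>(\kappa_j+\epsilon)k}\leq\|u(t)\|_{>\kappa_jk}
+Ce^{-\epsilon^2k^2/4}\|u\|.
\]
Now \eqref{eq:tail} follows from Lemma \ref{lem:high}, applied to $w$ with the
pair $(\kappa_0',\kappa_1')$ and with $(1-2\epsilon)k$ in place of $k$. \qed

\section{Proof of Theorem \ref{thm:ingham}}

We use four classical facts. In (a) and (b), $\omega$ is non-decreasing and
satisfies \eqref{eq:div}, and $\mu$ is a finite complex measure on $\R$ with
$|\mu|(\{|\lambda|\geq k\})\leq Ce^{-\omega(k)}$.
\begin{itemize}
\item[(a)] If $\hat\mu$ vanishes on an interval, then $\mu=0$. This is
Levinson's theorem, see \cite[Ch.~VII.A]{Ko}.
\item[(b)] If $\omega(e^s)$ is convex, then $\mu$ has moments of all orders,
and $\mu=0$ if they all vanish. Indeed,
$\int e^{\omega(|\lambda|)/2}d|\mu|<\infty$, and polynomials are dense for this
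weight, see \cite[Ch.~VI.D]{Ko}.
\item[(c)] If $\omega$ is non-decreasing and \eqref{eq:div} fails, there are
entire functions $h\not\equiv0$ of arbitrarily small exponential type with
$|h(\lambda)|\leq Ce^{-\omega(|\lambda|)}$ on $\R$, see \cite{In,Le} and
\cite[Ch.~IV.D]{Ko}.
\item[(d)] Let $W\in H^2_{\rm loc}(\R^N)$ satisfy
$|\Delta W|\leq p(|W|+|\nabla W|)$, with $p$ locally bounded. If $W$ vanishes
on a set of positive measure, then $W\equiv0$, see \cite{Re}.
\end{itemize}

\begin{proof}[Proof of (i) and (ii)]
We first reduce to the case $\omega(r)\leq r$. If a non-decreasing function
$\alpha\geq0$ satisfies \eqref{eq:div}, so does $\min(\alpha(r),r)$. Indeed,
either the minimum is eventually equal to $\alpha$, or it is at least $r_j$ on
$[r_j,2r_j]$ for a sequence $r_j\to\infty$. In case (i) we apply this to
$\alpha=\omega$. In case (ii), the function $\alpha(r)=r\omega'(r)$ is
non-decreasing for $r\geq r_0$, and satisfies \eqref{eq:div} by Fubini's
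theorem. We then replace $\omega$ by the smaller weight
$\int_{r_0}^{\max(r,r_0)}\min(\alpha(\rho),\rho)\,d\rho/\rho$. It is convex in
$\log r$, and it satisfies \eqref{eq:div}, again by Fubini's theorem.

Let $f=u(t_0)$. By \eqref{eq:decay} and Theorem \ref{thm:tail} with an
admissible pair $(\kappa,\kappa)$,
\begin{equation}\label{eq:spec}
\|\Pi_kf\|\leq Ce^{-\omega(\kappa k)}.
\end{equation}
For $\psi\in L^2$, let $\mu_\psi$ be the even measure on $\R$ such that
$\int\phi\,d\mu_\psi=\langle\phi(\sqrt H)f,\psi\rangle$ for all bounded even
Borel functions $\phi$. By \eqref{eq:spec},
$|\mu_\psi|(\{|\lambda|\geq k\})\leq Ce^{-\omega(\kappa k)}$. We claim that
there is a set $E$ of positive measure such that $\mu_\psi=0$ for all
$\psi\in L^2(E)$.

In case (i), let $E$ be a closed ball inside the open set where $f$ vanishes.
By finite speed of propagation,
$\hat\mu_\psi(s)=\langle f,\cos(s\sqrt H)\psi\rangle=0$ for small $|s|$, and
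(a) applies.

In case (ii), let $E=\{f=0\}$. Convexity and \eqref{eq:div} give
$\omega(r)/\log r\to\infty$. By \eqref{eq:spec}, $f$ lies in the domain of
every power of $H$, so $H^jf\in H^2_{\rm loc}$ for all $j$. The first and
second derivatives of a function in $H^2_{\rm loc}$ vanish a.e.\ on its zero
set. By induction, $H^jf=0$ a.e.\ on $E$ for all $j$. Hence all the even
moments of $\mu_\psi$ vanish. The odd ones vanish by symmetry, and (b) applies.

For $k>0$, put $W(x,y)=\cosh(y\sqrt H)(1-\Pi_k)f$. This function belongs to
$H^2_{\rm loc}(\R^{n+1})$ and solves $(\partial_y^2+\Delta_A+V)W=0$. By the
claim, it vanishes a.e.\ on $E\times\R$. By (d), $(1-\Pi_k)f=0$. Since $k$ is
arbitrary, $f=0$ and $u\equiv0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $\omega_1(k)=\omega((4T+3)k)+\sqrt k$. This weight does not satisfy
\eqref{eq:div}, and by monotonicity $\omega_1(k)=o(k)$. Take $h$ as in (c) for
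the weight $\omega_1(k+1)$, of type at most $1/4$. Let $\phi$ be the even part
of $|h|^2*\mathbf 1_{[-1,1]}$. Then $0<\phi\leq Ce^{-\omega_1(|\lambda|)}$, and
$\hat\phi$ is smooth and supported in $[-\frac12,\frac12]$.

Let $u(0)=\phi(\sqrt H)f$, where $f\neq0$ is supported in $|x|\leq\frac12$.
Then $u(0)\neq0$ is supported in $|x|\leq1$, and
$\|\Pi_ku\|\leq Ce^{-\omega_1(k)}$. By Lemma \ref{lem:velocity},
\[
\|u(T)\|_{>1+(2T+1)k}\leq Ce^{-\omega_1(k)},\qquad k=1,2,\dots
\]
Since $1+(2T+1)(k+1)\leq(4T+3)k$, summing over shells gives
$\|e^{\omega(|x|)}u(T)\|\leq C+C\sum_ke^{-\sqrt k}<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:nazarov}}

Theorem \ref{thm:tail} takes care of the high energies. For the low ones we
work in $\R^{n+1}$, with variables $(x,y)$. In the next three lemmata,
$\nabla_A$ and $\Delta_A$ refer to the potential $(A(x),0)$ on $\R^{n+1}$. We
begin with a form of H\"ormander's Carleman estimate \cite[Ch.~28]{Ho} which
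keeps track of the magnetic field.

\begin{lemma}[Carleman estimate]\label{lem:carleman}
Let $\phi$ be smooth, with $\nabla\phi\neq0$, near a compact set
$\mathcal O\subset\R^{n+1}$. With $\nu=\nabla\phi/|\nabla\phi|$, assume that
\begin{equation}\label{eq:pc}
D^2\phi(\xi,\xi)+D^2\phi(\nu,\nu)\geq0\qquad
\text{for all unit vectors }\xi\perp\nu.
\end{equation}
Let $\varphi=h(\phi)$, where $h$ is smooth and $h',h''>0$ on
$\phi(\mathcal O)$. There is $C=C(\phi,h,\mathcal O)$ such that
\[
\lambda^{3/2}\|g\|_{L^2}\leq
C\bigl\|e^{\lambda\varphi}\Delta_Ae^{-\lambda\varphi}g\bigr\|_{L^2}
\]
for all $\lambda\geq C(1+\|B\|_{L^\infty})$ and all $g\in H^2$ supported in
$\mathcal O$.
\end{lemma}
\begin{proof}
Put $m=h'D^2\phi(\nu,\nu)+\frac12h''|\nabla\phi|^2$. Since
$D^2\varphi=h'D^2\phi+h''\nabla\phi\otimes\nabla\phi$, on $\mathcal O$ we have
\[
D^2\varphi(\nu,\nu)-m\geq c,\qquad
D^2\varphi(\xi,\xi)+m\geq c\quad\text{for unit }\xi\perp\nu.
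\]
Hence, for a large constant $N$ and a smaller $c>0$,
\[
D^2\varphi(\zeta,\overline\zeta)+m|\zeta|^2+N|\nabla\varphi\cdot\zeta|^2
\geq c|\zeta|^2\qquad\text{for all }\zeta\in\C^{n+1}.
\]
Let $P$ and $Q$ be associated with the weight $\lambda\varphi$. Then
\begin{gather*}
-\Re\langle Pg,mg\rangle=\int m\bigl(|\nabla_Ag|^2
-\lambda^2|\nabla\varphi|^2|g|^2\bigr)+O(\|g\|\|\nabla_Ag\|),\\
\lambda^2\|\nabla\varphi\cdot\nabla_Ag\|^2\leq\|Qg\|^2+C\lambda^2\|g\|^2.
\end{gather*}
Together with \eqref{eq:virial}, these give
\begin{align*}
&-2\Re\langle Pg,Qg\rangle-4\lambda\Re\langle Pg,mg\rangle
+\frac{4N}\lambda\|Qg\|^2\\
&\qquad\geq c\lambda\|\nabla_Ag\|^2+c\lambda^3\|g\|^2-C\lambda\|g\|^2
-C\lambda(1+\|B\|_{L^\infty})\|g\|\|\nabla_Ag\|.
\end{align*}
For $\lambda\geq4N$, the left-hand side is at most
$\|(P-Q)g\|^2+C\lambda^2\|g\|^2$. All the errors are absorbed if
$\lambda\geq C(1+\|B\|_{L^\infty})$.
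\end{proof}

Our weight is obtained by rotating the Phragm\'en--Lindel\"of function of a
slit plane. The point is that it still satisfies \eqref{eq:pc} after the
rotation.

\begin{lemma}\label{lem:weight}
For $L>0$, let $\phi(x,y)=L-\Re\sqrt{L^2-(|x|+iy)^2}$, with the principal
branch of the root. Then $\phi\leq L-|y|$. Outside the slit
$\{y=0,\ |x|\geq L\}$, the function $\phi$ is smooth, its only critical point
is the origin, and it satisfies \eqref{eq:pc} at every other point.
\end{lemma}
\begin{proof}
Put $r=|x|$ and $z=r+iy$. Then $\phi=L+\Re\Phi(z)$, where
$\Phi(z)=-\sqrt{L^2-z^2}$ is holomorphic in the slit plane. The function
$\Re\Phi$ is even in $r$, so $\phi$ is smooth. Write $z=L\sin\zeta$, with
$\zeta=\sigma+i\rho$ and $0\leq\sigma<\pi/2$. Then
\[
\Phi=-L\cos\zeta,\qquad\Phi'=\tan\zeta,\qquad\Phi''=\frac1{L\cos^3\zeta}.
\]
Hence $\Phi'$ vanishes only at $0$, and
$L-\phi=L\cos\sigma\cosh\rho\geq L\cos\sigma|\sinh\rho|=|y|$.

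By continuity, it is enough to check \eqref{eq:pc} for $r>0$. The Hessian of
$\phi$ splits into a block in the $(r,y)$-plane, which has trace zero, and
$\phi_r/r$ times the identity in the tangential directions. So the left-hand
side of \eqref{eq:pc} is a convex combination of $0$ and
\[
\frac{\phi_r}r+D^2\phi(\nu,\nu)
=\frac{\Re\Phi'}r+\Re\frac{\Phi''\overline{\Phi'}}{\Phi'}
=\frac1{L|\cos\zeta|^2}\left[\frac{\cos\sigma}{\cosh\rho}
+\frac{\Re(\sin^2\zeta\cos\zeta)}{|\sin\zeta|^2|\cos\zeta|^2}\right].
\]
We have
\begin{gather*}
|\sin\zeta|^2|\cos\zeta|^2=\sin^2\sigma\cos^2\sigma+\sinh^2\rho\cosh^2\rho,\\
\Re(\sin^2\zeta\cos\zeta)
=\cos\sigma\cosh\rho\,\bigl(\sin^2\sigma+(4\sin^2\sigma-1)\sinh^2\rho\bigr).
\end{gather*}
Therefore the bracket equals
\[
\frac{\cos\sigma\sin^2\sigma\,\bigl(\cos^2\sigma+\cosh^2\rho\,(1+4\sinh^2\rho)\bigr)}
{\cosh\rho\,|\sin\zeta|^2|\cos\zeta|^2}\geq0.\qedhere
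\]
\end{proof}

\begin{lemma}[sharp spectral inequality]\label{lem:spectral}
For each $\epsilon>0$ there is $C_\epsilon=C(n,\epsilon)$ such that, if
\begin{equation}\label{eq:Rk}
Rk\geq C_\epsilon\bigl(1+(MR^2)^{2/3}+\|B\|_{L^\infty}R^2\bigr),
\end{equation}
then every $f\in L^2(\R^n)$ with $\Pi_kf=0$ satisfies
$\|f\|\leq e^{(1+\epsilon)Rk}\|f\|_{>R}$.
\end{lemma}
\begin{proof}
By scaling we may take $R=1$. Suppose that $\|f\|=1$ and
$\|f\|_{>1}\leq\tau:=e^{-(1+\epsilon)k}$. We will reach a contradiction if
$C_\epsilon$ is large. All constants below depend only on $n$ and $\epsilon$.
The function $W(x,y)=\cosh(y\sqrt H)f$ solves $(\Delta_A+V)W=0$ in $\R^{n+1}$,
and
\[
1\leq\|W(\cdot,y)\|\leq e^{k|y|}.
\]
Fix $\eta\in(0,1)$ with $(1+\epsilon)(1-\eta)\geq(1+\eta)(1+3\eta)+\eta$. Put
$L=1+3\eta$ and $\lambda=(1+\eta)k$.

{\it Smallness outside a compact set.} For $\rho>0$, the $L^2$-valued function
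$s\mapsto\mathbf 1_{|x|>1+\rho}\cos(s\sqrt H)f$ is entire. Its norm is at most
$e^{k|\Im s|}$, and at most $\tau$ on $[-\rho,\rho]$, by finite speed of
propagation. We apply the two-constants theorem in the upper half-plane at the
point $i|y|$, with $\rho=|y|/\eta$. The harmonic measure of $[-\rho,\rho]$ is
$\frac2\pi\arctan(1/\eta)\geq1-\eta$, so
\begin{equation}\label{eq:ext}
\|W(\cdot,y)\|_{>1+|y|/\eta}\leq e^{k|y|}\tau^{1-\eta}.
\end{equation}
Choose $Y$ with $\eta Y\geq(1+\eta)L+\eta$, and let
\[
\mathcal K:=\{(x,y):\ |y|\leq Y,\ |x|\leq1+|y|/\eta\}.
\]
Let $p_0=(0,0)$ and $p_1=(\eta e_1,0)$, and let $\phi_j=\phi(\cdot-p_j)$, with
$\phi$ as in Lemma \ref{lem:weight}. Neither of the two slits meets
$\mathcal K$. Fix a compact neighborhood $\mathcal K'$ of $\mathcal K$ which
avoids both. Since $\phi_j\leq L-|y|$, our choices and \eqref{eq:ext} show
that, for each $y$, the $L^2_x$-norm of $e^{\lambda\phi_j}W$ outside
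$\mathcal K$ is at most $e^{-\eta k}$. Put $\varphi_j=\phi_j+\theta\phi_j^2$,
with $\theta>0$ so small that $\theta\phi_j^2\leq\eta/4$ and
$1+2\theta\phi_j>0$ on $\mathcal K'$. Then
\begin{equation}\label{eq:out}
\|e^{\lambda\varphi_j}W\|_{L^2(\mathcal K'\setminus\mathcal K)}
\leq Ce^{-\eta k/2}.
\end{equation}

{\it The two critical points.} We have $\varphi_j(p_j)=0$ and
$a:=\varphi_0(p_1)=\varphi_1(p_0)>0$. Choose small balls
$U_j\subset\mathcal K$, centered at $p_j$, such that
\[
\varphi_j\leq a/4\ \text{ on }U_j,\qquad\varphi_j\geq a/2\ \text{ on }U_{1-j}.
\]
Let $\chi_j$ be a smooth cutoff which equals $1$ near the closure of
$\mathcal K\setminus U_j$, vanishes near $p_j$, and is supported in the
interior of $\mathcal K'$. We apply Lemma \ref{lem:carleman} to
$g=\chi_je^{\lambda\varphi_j}W$. By \eqref{eq:Rk}, $\lambda$ is large enough
for the lemma and for the absorption of the term $Vg$. The commutator
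$[\Delta_A,\chi_j]W$ is supported in the interior of
$U_j\cup(\mathcal K'\setminus\mathcal K)$. Since $M\leq\lambda^2$,
Caccioppoli's inequality bounds its weighted norm by $C\lambda$ times the
weighted norm of $W$ on this set. By \eqref{eq:out},
\begin{equation}\label{eq:two}
\|e^{\lambda\varphi_j}W\|_{L^2(\mathcal K)}\leq Ce^{-\eta k/2}
+Ce^{a\lambda/4}\|W\|_{L^2(U_j)},\qquad j=0,1.
\end{equation}
The left-hand side is at least $e^{a\lambda/2}\|W\|_{L^2(U_{1-j})}$. If we add
the two inequalities, the last terms are therefore absorbed for large $k$, and
\[
\|e^{\lambda\varphi_0}W\|_{L^2(\mathcal K)}\leq Ce^{-\eta k/2}.
\]

On the other hand, $\varphi_0$ is smooth near $\mathcal K$ and non-negative on
$\{y=0\}$. So $\lambda\varphi_0\geq-C$ on $\mathcal K\cap\{|y|\leq1/k\}$. For
$|y|\leq1/k$, \eqref{eq:ext} shows that the norm of $W(\cdot,y)$ on the section
of $\mathcal K$ is at least $1/2$. Hence
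$\|e^{\lambda\varphi_0}W\|_{L^2(\mathcal K)}\geq ck^{-1/2}$, which is a
contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nazarov}]
Replacing $u(t)$ by $\overline{u(T-t)}$ and $A$ by $-A$, we may assume
$R_0\leq R_1$.

{\it Upper bounds.} Let $(\kappa_0,\kappa_1)$ be admissible. Suppose that
$\kappa_jk\geq R_j$ for $j=0,1$, and that \eqref{eq:Rk} holds with $R=R_0$.
We apply Lemma \ref{lem:spectral} to $(1-\Pi_k)u(0)$, and then Theorem
\ref{thm:tail}, to get
\begin{align}\label{eq:upper}
\|u\|&\leq2e^{(1+\epsilon)R_0k}\bigl(\|u(0)\|_{>R_0}+\|\Pi_ku\|\bigr)\\
\nonumber&\leq Ce^{(1+\epsilon)R_0k}\bigl(\|u(0)\|_{>R_0}+\|u(T)\|_{>R_1}\bigr)
+Ce^{(1+\epsilon)R_0k-ck^2}\|u\|.
\end{align}

For (i), rescale so that $T=1$. This replaces $b,K,B,M$ by
$bT,K\sqrt T,TB,TM$, and $R_j$ by $R_j/\sqrt T$. Take $\epsilon=1$, an
admissible pair $(\kappa,\kappa)$, and $k=\Lambda\max(R_1,1/R_0)$. Then
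$k\geq\Lambda\max(R_0,1)$ and $R_0k\geq\Lambda\max(R_0^2,1)$. So for a large
constant $\Lambda$ the above conditions hold, and the last term of
\eqref{eq:upper} is at most $\|u\|/2$. Since $R_0k=\Lambda\max(R_0R_1,1)$,
this proves (i).

For (iii), fix $\epsilon\in(0,1)$. Take the admissible pair
$(\epsilon T,2(1-\epsilon)T)$ and $k=R_1/(2(1-\epsilon)T)$. If $R_0\geq1$ and
$R_1/R_0$ is large, the conditions hold and the last term of \eqref{eq:upper}
is again absorbed. Hence
\[
\log\mathcal N(R_0,R_1)\leq\frac{1+\epsilon}{1-\epsilon}\,\frac{R_0R_1}{2T}+C,
\]
where $C$ does not depend on the radii.

{\it Lower bounds.} Fix $\epsilon\in(0,1)$ and $f$ with $\|f\|=1$, supported in
$|x|\leq\epsilon$. Fix $k_1\geq1$ with $\|(1-\Pi_{k_1})f\|\geq1/2$. For
$\rho>0$ and $k\geq k_1$, let
\[
u(0)=\cos\bigl(\rho\sqrt{H-k^2}\bigr)f.
\]
This function is supported in $|x|\leq\rho+\epsilon$. By the Spectral Theorem,
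\[
\tfrac14e^{\rho(k-k_1)}\leq\|u\|\leq e^{\rho k},\qquad\|\Pi_ku\|\leq1.
\]
By Lemma \ref{lem:velocity}, there is $c_0=c_0(\epsilon,T)>0$ such that
\[
\|u(T)\|_{>\rho+\epsilon+(2T+\epsilon)k}\leq1+Ce^{\rho k-c_0k^2}.
\]
Consequently $\mathcal N(R_0,R_1)\geq ce^{\rho(k-k_1)}$, provided that
\[
\rho+\epsilon\leq R_0,\qquad\rho+\epsilon+(2T+\epsilon)k\leq R_1,\qquad
\rho\leq c_0k.
\]
For (ii), take $\epsilon=1/4$, $k=R_1/(4T+2)$, and $\rho$ a small fixed
multiple of $R_0$. This settles the case $k\geq2k_1$. In the remaining case
both radii are bounded, and we use $\mathcal N\geq1/2$. For (iii), take
$\rho=(1-\epsilon)R_0$ and $k=(R_1-R_0)/(2T+\epsilon)$. Then
\[
\liminf\frac{\log\mathcal N(R_0,R_1)}{R_0R_1}\geq\frac{1-\epsilon}{2T+\epsilon}
\qquad\text{as }\frac{R_1}{R_0}\to\infty,\quad R_0\geq1.
\]
Letting $\epsilon\to0$ in the two bounds completes the proof.
\end{proof}

\end{document}
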